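\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Un}{\operatorname{U}}

\title{Molino's description without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Molino's description is extended to all compact equicontinuous foliated spaces, with no assumption of minimality, quasi-analyticity or smoothness. These spaces are exactly the quotients, by foliated actions of the compact group $\prod_j\Or(j)$, of the compact foliated spaces that are homogeneous along their leaf closures in a uniform sense, where leaves project to leaves by coverings. The action can be made free by using the unitary group of a Hilbert space instead, and an example shows that no locally compact group achieves this in general. The characterization of $G$-foliated spaces by foliated homogeneity is also proved without smoothness, and extended to the non-minimal case.
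\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s: intro}

A Riemannian foliation of codimension $q$ on a closed connected manifold lifts to a transversely parallelizable foliation on the $\Or(q)$-bundle of transverse orthonormal frames. The leaf closures of the lift are the fibers of a fiber bundle, and they are copies of one minimal Lie foliation. These are the two structure theorems of Molino \cite{Molino}. They hold whether or not the leaves are dense.

Following Ghys \cite[Appendix~E]{Molino}, equicontinuous foliated spaces are regarded as the topological counterpart of Riemannian foliations (see also \cite{AC}). Lie foliations correspond to $G$-foliated spaces, which are transversely modeled by left translations of a locally compact local group $G$. Sharpening the work of \'Alvarez L\'opez and Moreira Galicia \cite{AM}, \'Alvarez L\'opez and Barral Lij\'o proved the following \cite[Theorem~A]{AB}. If $X$ is compact, minimal and equicontinuous, and its holonomy pseudogroup and the closure of this pseudogroup are strongly quasi-analytic, then $X$ is the quotient of a compact minimal $G$-foliated space by a free foliated action of a compact group, with leaves projecting by holonomy coverings. Dyer, Hurder and Lukina \cite{DHL} obtained a description of this kind without quasi-analyticity for equicontinuous matchbox manifolds. These have totally disconnected transversals, and they are automatically minimal \cite{CH}. As far as we know, no topological version of Molino's theory has been given in the non-minimal case.

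In this paper we keep only compactness and equicontinuity. Transverse parallelizability is replaced by the following property, where $L_y$ denotes the leaf through $y$. A foliated space $Y$ is called \emph{equihomogeneous} if its leaf closures are compact and, whenever $y_k\to y$ in $Y$, there are foliated homeomorphisms
\[
\phi_k:\ol{L_y}\to\ol{L_{y_k}}\;,\qquad\phi_k(y)=y_k\;,
\]
defined for large $k$, which converge uniformly to the inclusion $\ol{L_y}\hookrightarrow Y$. Recall that $Y$ is \emph{foliated homogeneous} if its foliated homeomorphisms act transitively. By a theorem of Effros \cite{Effros}, compact foliated homogeneous spaces are equihomogeneous. This includes the transversely parallelizable foliations of closed connected manifolds.

\begin{mainthm}\label{mt: Molino}
A compact foliated space $X$ is equicontinuous if and only if there are a compact equihomogeneous foliated space $\widehat X$, a foliated right action of the compact group $H=\prod_{j\ge1}\Or(j)$ on $\widehat X$, and a foliated map $\hat\pi:\widehat X\to X$ that induces a homeomorphism $\widehat X/H\to X$ and restricts to regular coverings between the leaves. These objects can be chosen with the following properties:
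\begin{enumerate}
\item\label{i: closures} The leaf closures of $\widehat X$ are the fibers of an open map onto a compact metrizable space, and each of them is a minimal $G$-foliated space for some $G$. If $X$ is connected, they are all foliated homeomorphic to each other.
\item\label{i: K} Every leaf closure $\widehat M$ of $\widehat X$ has a free foliated action of a compact group $K$ such that $\hat\pi$ induces a homeomorphism of $\widehat M/K$ onto a leaf closure of $X$.
\item\label{i: hol} If $X$ is strongly quasi-analytic, the coverings between the leaves are the holonomy coverings.
\end{enumerate}
\end{mainthm}

Thus a single $G$-foliated space describes all leaf closures of a connected $X$, even when their dimensions and transverse dynamics differ. For minimal $X$, properties \eqref{i: closures}--\eqref{i: hol} contain \cite[Theorem~A]{AB}.

The action of $H$ in Theorem~\ref{mt: Molino} may not be free, and it is natural to ask whether this can be corrected. A \emph{principal description} of $X$ with group $H$ consists of an equihomogeneous foliated space $\widehat X$, a foliated right $H$-action and a foliated map $\hat\pi:\widehat X\to X$, such that $\hat\pi$ restricts to coverings between the leaves and the maps
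\[
\widehat X/H\to X\;,\qquad\widehat X\times H\to\widehat X\times_X\widehat X\;,\quad(y,h)\mapsto(y,yh)\;,
\]
are homeomorphisms. For locally compact $H$, the last condition says that the action is free and proper. The next two theorems answer the question.

\begin{mainthm}\label{mt: free}
Every compact equicontinuous foliated space $X$ has a principal description with group $\Un(\ell^2)$, equipped with the strong operator topology. As a principal bundle, $\widehat X=X\times\Un(\ell^2)$.
\end{mainthm}

\begin{mainthm}\label{mt: example}
There is a compact connected $C^\infty$ equicontinuous foliated space, whose holonomy pseudogroup and its closure are strongly quasi-analytic, that has no principal description with a locally compact group.
\end{mainthm}

So, once minimality is dropped, either compactness of the group or freeness of the action can be kept, but in general not both. This is so even under all the other hypotheses of \cite[Theorem~A]{AB}.

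Our last theorem identifies equihomogeneity in terms of holonomy. Asymptotic freeness, defined in Section~\ref{ss: equicont}, is a direct formulation of the strong local freeness of the closure of the holonomy pseudogroup, which is the key property of the Molino spaces of \cite{AB,AM}.

\begin{mainthm}\label{mt: homogeneous}
A compact foliated space $X$ is equihomogeneous if and only if it is equicontinuous and asymptotically free. If $X$ is minimal, these conditions are also equivalent to being foliated homogeneous, and to being a $G$-foliated space for some $G$.
\end{mainthm}

Compact minimal foliated homogeneous spaces are $G$-foliated by \cite[Theorem~B]{AB}, a result that we use. The converse was shown in \cite[Theorem~C]{AB} for $C^\infty$ foliated spaces.

Let us indicate the ideas of the proofs. The Molino space of \cite{AB,AM} is made of germs at one point, and these do not see the other leaf closures. Instead, we let the leafwise paths act on all finite chains of small transverse displacements. The closure of this action is a compact groupoid $\fG$ over $X$. Removing the first link of a chain identifies nearby source fibers of $\fG$, and this makes every free $\fG$-space equihomogeneous. Then $\widehat X$ is built from the spectral subspaces of an integral operator on those fibers.

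The groupoid $\fG$ is a relative of the Ellis group used in \cite{DHL} and of the uniform enveloping semigroupoids of Edeko and Kreidler \cite{EdKr}. The spectral argument follows the classical proof of the Peter--Weyl theorem. The center of mass used in \cite{AB} is replaced by the deformation theorem of Edwards and Kirby \cite{EK}, applied with parameters in the manner of Siebenmann \cite[Section~6]{Sieb}. Theorem~\ref{mt: example} comes from a lack of finite dimensional representations. A phenomenon of this type was found by L\"uck and Oliver for proper actions of Lie groups \cite{LO}.

\section{Preliminaries}\label{s: prelim}

Spaces are separable and metrizable, their metrics are denoted by $d$, and maps and actions are continuous. Foliated spaces are not required to be locally compact, because of Theorem~\ref{mt: free}. Otherwise we follow \cite[Section~2]{AB}. In the whole paper, $X$ is a compact foliated space with leaves of dimension $n$, and $d\le1$ on $X$.

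\subsection{Foliated spaces and extensions}\label{ss: ext}

Take a finite regular foliated atlas $\{U_i\equiv B_i\times T_i\}$ of $X$, with projections $p_i:U_i\to T_i$ and sections $\sigma_i:T_i\to U_i$. Its charts extend to charts $\widetilde U_i\supset\ol{U_i}$ of another regular atlas, with projections $\tilde p_i$. Every admissible sequence of indices $\II$ defines a holonomy transformation $h_\II$, and these maps generate the holonomy pseudogroup $\HH$ on $T=\bigsqcup_iT_i$.

The distance between paths is the uniform one. Leafwise paths at distance less than a fixed constant are covered by a common admissible sequence. If they also have the same origin, and the constant is small enough, then one of them is homotopic in the leaf to the other followed by a short path in a plaque.

Let $\Pi$ be the groupoid of leafwise paths up to leafwise homotopy with fixed end points. Products are written like compositions of maps, $s$ and $t$ are the source and target, and $\Pi_x=s^{-1}(x)$. If $x$ and $x'$ lie in a plaque of a given chart, the \emph{plaque arrow} $[x',x]$ is the class of the paths from $x$ to $x'$ in that plaque.

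We will use invariance of domain with parameters: an injective map of an open subset of $\R^n\times P$ to $\R^n\times P$ that preserves the second coordinate is open.

An \emph{extension} of $X$ is a foliated map $\pi:Y\to X$ that restricts to coverings between the leaves. Then $\Pi$ acts on $Y$ by lifting paths. The map $\pi$ is injective on every plaque that is mapped into a plaque, so it has the form $(a,u)\mapsto(a,\bar\pi(u))$ in suitable charts, by invariance of domain. Hence $[x',\pi(y)]\,y$ is continuous in $(x',y)$. Conversely, an action of $\Pi$ with this continuity property on a space $Y$ over $X$ makes $Y$ an extension. Its leaves are the $\Pi$-orbits, and its charts are $\pi^{-1}(U_i)\equiv B_i\times\pi^{-1}(\sigma_i(T_i))$. They are $C^\infty$ if the charts of $X$ are.

\subsection{Equicontinuity}\label{ss: equicont}

According to \cite[Section~2.3]{AB}, $X$ is \emph{equicontinuous} if, for some regular atlas and some metrics on the spaces $T_i$, the maps $h_\II$ are uniformly equicontinuous. It is \emph{strongly quasi-analytic} if, for some regular atlas, every $h_\II$ that is the identity on a non-empty open set is the identity on its domain. It is a \emph{$G$-foliated space} if, for some regular atlas, the $T_i$ are open in $G$ and the $h_\II$ are restrictions of left translations. Here $G$ is a locally compact neighborhood of the identity in a topological group.

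Consider the following condition on a point $u\in T_i$:
\begin{equation}\label{F}
h_{\II_k}(u)\to u\ \Longrightarrow\ h_{\II_k}(u')\to u'\;,
\end{equation}
for all admissible sequences $\II_k$ that begin and end with $i$, and all $u'$, such that $u,u'\in\dom h_{\II_k}$. We call $X$ \emph{asymptotically free} if, for some regular atlas, \eqref{F} holds at every point.

For equicontinuous and strongly quasi-analytic $X$, the closure $\ol\HH$ has a natural generating set consisting of the limits of maps $h_\II$ on small open sets \cite[Section~2.1]{AB}. It follows that, if $X$ is equicontinuous and \eqref{F} holds on a dense subset of $T$, then $\HH$ and $\ol\HH$ are strongly quasi-analytic.

The next argument comes from \cite[Theorem~5.2]{CH} and \cite[Section~4]{AB}.

\begin{lem}\label{l: shadow}
Let $X_0\subset X$ be dense and saturated.
\begin{enumerate}
\item\label{i: paths} Suppose that, for every $\epsilon>0$, there is $\delta>0$ such that, if $x\in X_0$, $x'\in X$ and $d(x,x')<\delta$, then any leafwise path from $x$ is $\epsilon$-close to some leafwise path from $x'$. Then $X$ satisfies the condition of equicontinuity with every regular atlas.
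\item\label{i: maps} Suppose that, with the same quantifiers, there is a foliated map $\phi:\ol{L_x}\to X$, $\epsilon$-close to the inclusion, with $\phi(x)=x'$. Then $X$ is equicontinuous and, for some regular atlas, \eqref{F} holds whenever $\sigma_i(u)\in X_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\epsilon<d(\ol{U_i},X\setminus\widetilde U_i)$ for all $i$. Let $\II$ go from $i$ to $j$, let $u,u'\in\dom h_\II$, and let $c$ be a leafwise path from $\sigma_i(u)$ to $\sigma_jh_\II(u)$ covered by $\II$. If $c'$ is a leafwise path from $\sigma_i(u')$ that is $\epsilon$-close to $c$, then $\II$ covers $c'$ in the larger atlas, and so $h_\II(u')=\tilde p_j(c'(1))$. Using metrics restricted from the larger transversals, this gives the estimate required in \eqref{i: paths} when $\sigma_i(u)\in X_0$. It extends to all $u$ by continuity.

For \eqref{i: maps}, fix $\epsilon$ and $\delta$. Subdivide the spaces $T_i$, keeping the charts $\widetilde U_i$, so that every $\sigma_i(T_i)$ has diameter less than $\delta$. Choose $\phi$ with $\phi\sigma_i(u)=\sigma_i(u')$. Taking $c'=\phi c$ above, we get $h_{\II_k}(u')=\tilde p_i\phi\sigma_ih_{\II_k}(u)\to u'$.
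\end{proof}

\subsection{Maps defined on varying fibers}

We need the following form of the Arzel\`a--Ascoli theorem.

\begin{lem}\label{l: Ascoli}
Let $A$ and $Z$ be locally compact metric spaces, and let $A\to X$ be an open surjection with fibers $A_x$. Let $\MM$ be a family of maps $A_x\to Z$, with $x$ variable. Suppose that, on every compact subset of $A$, they have a common modulus of continuity and take values in a common compact set. Then $\MM$ is dense in a compact metrizable space $\ol\MM$ of maps of the same kind, where $g_k:A_{x_k}\to Z$ converges to $g:A_x\to Z$ if and only if $x_k\to x$ and $g_k(a_k)\to g(a)$ whenever $a_k\in A_{x_k}$ tends to $a$.
\end{lem}

\begin{proof}
The closed subsets of $A\times Z$ form a compact metrizable space with Kuratowski convergence. Suppose that $x_k\to x$ and the graphs of $g_k\in\MM$ converge to $\Gamma$. By openness, every $a\in A_x$ is a limit of points $a_k\in A_{x_k}$, and $g_k(a_k)$ has an accumulation point. So $\Gamma$ projects onto $A_x$. By the common modulus of continuity, $\Gamma$ is the graph of a continuous map. Hence the closure of $\MM$ consists of graphs. They have the same two properties as the maps in $\MM$, so their convergence is the stated one.
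\end{proof}

\subsection{Deformation of embeddings}

\begin{thm}[{Edwards--Kirby \cite[Theorem~5.1]{EK}}]\label{t: EK}
Let $A\subset A'\subset\R^n$, with $A$ compact and $A'$ open, and let $D_j\subset\R^n$ be finitely many closed sets with neighborhoods $V_j$. For $r\in[0,1]$ and embeddings $f:A'\to\R^n$ near the inclusion in the compact-open topology, there are embeddings $\Theta_rf:A'\to\R^n$, continuous in $(r,f)$, such that:
\begin{enumerate}
\item $\Theta_0f=f$, $\Theta_r\id=\id$, and $\Theta_1f=\id$ on $A$;
\item $\Theta_rf=f$ outside a fixed compact subset of $A'$; and
\item for every $j$, if $f=\id$ on $A'\cap V_j$, then $\Theta_rf=\id$ on $A'\cap D_j$.
\end{enumerate}
\end{thm}

\section{Transverse displacements}\label{s: fields}

\subsection{Transverse fields}

We first construct a substitute for the normal exponential map. Let $\Delta\subset X\times X$ be the diagonal, and let $\alpha,\beta:X\times X\to X$ be the two projections. For a chart $U\equiv B\times S$, let $P=S\times S$, with diagonal $P_0$, and define $\alpha_U,\beta_U:U\times U\to B\times P$ by
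\[
\alpha_U((a,u),(b,u'))=(a,u,u')\;,\qquad\beta_U((a,u),(b,u'))=(b,u,u')\;.
\]
A set $E\subset X\times X$ is a \emph{transverse field at} $x\in U$ if it contains a neighborhood of $(x,x)$ in $\Delta$, and $\alpha_U$ and $\beta_U$ restrict to open embeddings of some neighborhood of $(x,x)$ in $E$. This condition is independent of the chart, open in $x$, and invariant by exchanging the factors.

\begin{prop}\label{p: field}
There is a set $E$ that is a transverse field at every point of $X$.
\end{prop}

\begin{proof}
The germs of transverse fields form a sheaf of sets on $X$, and we need a global section. It is enough to show that any section over a compact subset $D$ of a chart $U$ extends to $U$. Indeed, we can then extend successively over the members of a finite cover of $X$ by compact subsets of charts.

Identify $U$ with $B\times P_0$. Via $F=\beta_U(\alpha_U|_E)^{-1}$, a section over $D$ is the germ along $D$ of an open embedding $F(a,z)=(f_z(a),z)$, defined on a neighborhood $V$ of $D$ in $B\times P$, with $f_z=\id$ for $z\in P_0$. Choose an open $V'\supset D$ with compact closure in $V$, and let $Z=\partial V'\cap(B\times P_0)$. We will modify $F$ away from $D$, for $z$ near $P_0$, so that it becomes the identity near $Z$. Then the extension is given by $F$ on $V'$ and by the identity elsewhere.

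Cover $Z$ by the interiors of compact sets $A_l\times Q_l$, $1\le l\le m$, contained in open sets $A'_l\times Q'_l$ with compact closure in $V\setminus D$. Choose compact sets
\[
A'_l\supset A_l^l\supset A_l^{l+1}\supset\dots\supset A_l^m=A_l\;,
\]
each a neighborhood of the next. Choose also functions $\lambda_l:P\to[0,1]$, compactly supported in $Q'_l$ and equal to $1$ on $Q_l$. At the $l$th step, apply Theorem~\ref{t: EK} to $A_l^l\subset A'_l$ and the pairs $A_j^l\subset A_j^{l-1}$, $j<l$. For $z\in Q'_l$, replace $f_z$ on $A'_l$ by $\Theta_{\lambda_l(z)}(f_z|_{A'_l})$.

This is possible for $z$ near $P_0$. In fact, the current $F$ is locally injective and is the identity over $P_0$, so it is injective near any compact subset of its domain over $P_0$. The new $F$ is continuous, locally injective and the identity over $P_0$, and it is open by invariance of domain. By induction, after the $l$th step we have $f_z=\id$ on $A_j^l$ for all $j\le l$ and $z\in Q_j$ near $P_0$. For $l=m$, this is what we wanted.
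\end{proof}

Fix such an $E$, a regular atlas, and compact sets $C_i\subset U_i$ whose interiors cover $X$. Let $E_r=\{(x,y)\in E\mid d(x,y)\le r\}$. Choose $\eta>0$ so small that:
\begin{itemize}
\item every closed ball of radius $4\eta$ lies in the interior of some $C_i$;
\item $E_\eta$ is compact; and
\item $\alpha_{U_i}$ and $\beta_{U_i}$ are open embeddings on a neighborhood of $E_\eta\cap C_i^2$ in $E$.
\end{itemize}
Then $E^\circ=\{(x,y)\in E\mid d(x,y)<\eta\}$ is a foliated space of dimension $n$, with charts given by the maps $\alpha_{U_i}$, or by the maps $\beta_{U_i}$. Its leafwise paths are the paths $(c,e)$ in $E^\circ$ with $c$ and $e$ leafwise, and $\Delta$ is saturated. If $x'$ is close to $x$, there is a point
\begin{equation}\label{v}
v(x,x')=(x,y)\in E^\circ
\end{equation}
such that $y$ is close to $x$ and lies in the plaque of $x'$. In a fixed chart, it depends continuously on $(x,x')$, and $v(x,x)=(x,x)$.

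\subsection{The equicontinuous case}

In the rest of this section and in Section~\ref{s: groupoid}, $X$ is equicontinuous with respect to the chosen atlas.

\begin{lem}\label{l: key}
For every $\epsilon>0$, there is $\delta>0$ such that, if $(c,e)$ and $(c',e')$ are leafwise paths in $E^\circ$ with $d(c,c')<\delta$ and $d(e(0),e'(0))<\delta$, then $d(e,e')<\epsilon$. The same holds with the factors exchanged.
\end{lem}

\begin{proof}
Take $\delta\le\eta$, so that $d(e,e')\le3\eta$. Given $r\in[0,1]$, let $C_i$ and $C_j$ contain the $4\eta$-balls around $e(0)$ and $e(r)$. The restrictions of $e$ and $e'$ to $[0,r]$ are covered by a common admissible sequence from $i$ to $j$. By equicontinuity, $p_je(r)$ and $p_je'(r)$ are uniformly close if $\delta$ is small. So the points $(c(r),e(r))$ and $(c'(r),e'(r))$ of the compact set $E_\eta\cap C_j^2$ have uniformly close images by the embedding $\alpha_{U_j}$. Hence they are uniformly close.
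\end{proof}

\begin{lem}\label{l: N}
The hypothesis of Lemma~\ref{l: shadow}-\eqref{i: paths} holds with $X_0=X$. Moreover, $\Delta$ has an open saturated neighborhood $N$ in $E^\circ$ such that $\alpha,\beta:N\to X$ are open extensions, and every compact subset of $N$ lies in a compact saturated subset of $N$.
\end{lem}

\begin{proof}
By Lemma~\ref{l: key} with $(c',e')=(c,c)$, a leaf of $E^\circ$ that passes near $\Delta$ stays uniformly near $\Delta$. So there is $\delta_0\in(0,\eta/2)$ such that the saturation $N_0$ of $\{(x,y)\in E\mid d(x,y)<\delta_0\}$ lies in $E_{\eta/2}$. This compact set is covered by finitely many charts of $E^\circ$. Therefore leafwise paths of uniformly small diameter, and hence all leafwise paths, have unique lifts to $N_0$ by $\alpha$ and by $\beta$. Thus $\alpha,\beta:N_0\to X$ are extensions. They are open by their form in the charts.

Let $c$ be a leafwise path from $x$, and let $x'$ be close to $x$. If $(c,e)$ is the lift of $c$ at $v(x,x')$, then $e$ is close to $c$, uniformly in $c$. We can move the origin of $e$ to $x'$ by a short path in a plaque, traversed in a short time. This proves the first assertion.

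For $v\in N_0$, let $\omega(v)$ be the supremum of $d(x,y)$ on the leaf of $N_0$ through $v$. This function is continuous by the first assertion and Lemma~\ref{l: key}, and it vanishes on $\Delta$. Take $N=\{\omega<\delta_0\}$. For $r<\delta_0$, the saturated set $\{\omega\le r\}$ is closed in $E_r\subset N_0$, and so it is compact.
\end{proof}

By Lemmas~\ref{l: shadow} and~\ref{l: N}, any regular atlas can be used in these constructions.

\subsection{Chains}

Let $R$ be the disjoint union of $N$ and its image by the exchange of factors. Its elements are called \emph{links}. The exchange defines an involution $v\mapsto\bar v$ of $R$. A \emph{chain} of length $m\ge1$ is a sequence of links $w=(v_1,\dots,v_m)$ with $\beta(v_l)=\alpha(v_{l+1})$, and its origin is $\alpha(w)=\alpha(v_1)$. The chains of length zero are the points of $X$.

If two chains have the same length, and their corresponding links lie in the same summand of $R$, their distance is the maximum distance between corresponding vertices. Otherwise it is $2$. We obtain a locally compact metric space $\CC$ of chains, with an open map $\alpha:\CC\to X$ whose fibers are denoted by $\CC_x$.

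For $c\in\Pi_x$ and a link $v$ with origin $x$, write the lift of $c$ at $v$ as $(c,\tau_vc)$, and let $cv$ be its end point. Uniqueness of lifts gives $\tau_{\bar v}\tau_vc=c$, and $\tau_vc=c$ if $v\in\Delta$. The action of $\Pi$ extends to $\CC$ by
\begin{equation}\label{chain}
c\,(v,w)=(cv,(\tau_vc)\,w)\;.
\end{equation}
In this way, $\CC$ is an extension of $X$, and each of its compact subsets lies in a compact invariant subset. Induction on the length, using Lemma~\ref{l: key}, gives the following.

\begin{lem}\label{l: chains}
For all $m$ and $\epsilon>0$, there is $\delta>0$ such that $d(cw,c'w')<\epsilon$ for all leafwise paths $c,c'$ with $d(c,c')<\delta$, and all chains $w\in\CC_{c(0)}$ and $w'\in\CC_{c'(0)}$ of length $m$ with $d(w,w')<\delta$.
\end{lem}

\section{The Molino groupoid}\label{s: groupoid}

\subsection{Construction}

By Lemma~\ref{l: chains} with $c=c'$, we can apply Lemma~\ref{l: Ascoli} to the maps $c:\CC_x\to\CC$, for $c\in\Pi_x$ and $x\in X$. Let $\fG$ be the resulting compact space. Every $g\in\fG$ is a map $\CC_{s(g)}\to\CC_{t(g)}$, where $s$ and $t$ are continuous. We use the same symbol for an element of $\Pi$ and its image in $\fG$, and we write
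\[
\fG_x=s^{-1}(x)\;,\qquad K_x=s^{-1}(x)\cap t^{-1}(x)\;.
\]

\begin{prop}\label{p: groupoid}
If $g\in\fG$ and $x_k\to s(g)$, there are $c_k\in\Pi_{x_k}$ with $c_k\to g$. In particular, $s$ is open and $\Pi_x$ has dense image in $\fG_x$. With composition of maps, $\fG$ is a compact topological groupoid over $X$.
\end{prop}

\begin{proof}
Write $g=\lim e_k$ with $e_k\in\Pi$. By Lemma~\ref{l: N}, there are leafwise paths $c_k$ from $x_k$ with $d(c_k,e_k)\to0$. If $w_k\in\CC_{x_k}$ tends to $w$, choose $w'_k\in\CC_{s(e_k)}$ tending to $w$. Then $\lim c_kw_k=\lim e_kw'_k=gw$ by Lemma~\ref{l: chains}. So $c_k\to g$.

If $s(h)=t(g)$, we can now choose $c'_k\in\Pi_{t(c_k)}$ tending to $h$. Then $c'_kc_k\to hg$, and so $hg\in\fG$. The product is continuous by the criterion of convergence. Any accumulation point of $c_k^{-1}$ is an inverse of $g$. Inversion has a closed graph, so it is continuous.
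\end{proof}

Plaque arrows depend continuously on their end points as elements of $\fG$. Hence every $\fG$-space is an extension of $X$. This applies to $t:\fG\to X$ and $t:\fG_x\to X$, with the action by left multiplication. By Proposition~\ref{p: groupoid}, the leaf closures of a $\fG$-space are its $\fG$-orbits, which are compact. In particular, $\fG_x$ is minimal. Right multiplications are foliated homeomorphisms between the spaces $\fG_x$. The reason for using chains is the next result.

\begin{prop}\label{p: theta}
For every $x\in X$ and all $x'$ near $x$, there are foliated homeomorphisms $\theta_{x'}:\fG_x\to\fG_{x'}$ such that $\theta_{x'}(g)$ is continuous in $(x',g)$, $\theta_x=\id$, and $\theta_{x'}(1_x)=1_{x'}$.
\end{prop}

\begin{proof}
Let $v$ be a link with origin $x$, let $g\in\fG_x$, and take $c_k\in\Pi_x$ tending to $g$. By \eqref{chain}, any accumulation point $\tau_vg\in\fG_{\beta(v)}$ of $\tau_vc_k$ satisfies
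\begin{equation}\label{tau}
g\,(v,w)=(gv,(\tau_vg)\,w)\qquad(w\in\CC_{\beta(v)})\;.
\end{equation}
This formula determines $\tau_vg$, and shows that it is continuous in $(v,g)$. It also gives $\tau_v(cg)=(\tau_{gv}c)(\tau_vg)$ for $c\in\Pi_{t(g)}$, so $\tau_v:\fG_x\to\fG_{\beta(v)}$ is foliated. By density, $\tau_{\bar v}$ is its inverse, and $\tau_v=\id$ for $v\in\Delta$.

Fix a chart at $x$, and a compactly supported function $\lambda(a,u)$ on it, uniformly Lipschitz in $a$ and equal to $1$ near $x$. For $x'$ near $x$, let $v=v(x,x')=(x,y)$ be given by \eqref{v}. Let $b\in\R^n$ be the leafwise coordinate of $x'$ minus that of $y$. Since $b$ is small, $(a,u)\mapsto(a+\lambda(a,u)b,u)$ defines a homeomorphism $\zeta$ of $X$ that preserves every leaf, with $\zeta(y)=x'$. It lifts to a leaf preserving homeomorphism $\hat\zeta$ of $\fG$, given by $\hat\zeta(g)=[\zeta t(g),t(g)]\,g$ over the chart and by the identity elsewhere. The maps
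\[
\theta_{x'}(g)=\hat\zeta\big((\tau_vg)\,[y,x']\big)
\]
have the stated properties.
\end{proof}

\begin{prop}\label{p: spaces}
Let $\pi:Y\to X$ be a $\fG$-space.
\begin{enumerate}
\item\label{i: free} If the action is free, then $Y$ is equihomogeneous, and $g\mapsto gy$ is a foliated homeomorphism $\fG_{\pi(y)}\to\ol{L_y}$ for all $y\in Y$.
\item\label{i: dense} If $Y$ is compact and the points with trivial stabilizer are dense, then $Y$ is equicontinuous, and its holonomy pseudogroup and its closure are strongly quasi-analytic.
\end{enumerate}
\end{prop}

\begin{proof}
If $y$ has trivial stabilizer, its orbit map is a $\Pi$-equivariant bijection between compact spaces, and so a foliated homeomorphism. For $y_k\to y$ in \eqref{i: free}, take $\phi_k(gy)=\theta_{\pi(y_k)}(g)\,y_k$.

In \eqref{i: dense}, suppose that $y_k,y'_k\to y$, where every $y_k$ has trivial stabilizer. The foliated maps
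\[
\ol{L_{y_k}}\to Y\;,\qquad\theta_{\pi(y_k)}(g)\,y_k\mapsto\theta_{\pi(y'_k)}(g)\,y'_k\qquad(g\in\fG_{\pi(y)})\;,
\]
send $y_k$ to $y'_k$, and their distance to the inclusion tends to zero. By compactness, $Y$ satisfies the hypothesis of Lemma~\ref{l: shadow}-\eqref{i: maps}. So it is equicontinuous, and \eqref{F} holds on a dense set.
\end{proof}

\subsection{Isotropy groups}

\begin{prop}\label{p: isotropy}
The following properties hold:
\begin{enumerate}
\item\label{i: sqa} If the chosen atlas satisfies the condition of strong quasi-analyticity, the kernel of $\pi_1(L_x,x)\to K_x$ consists of the classes with trivial holonomy.
\item\label{i: af} If the chosen atlas satisfies \eqref{F} at every point, all groups $K_x$ are trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a link with origin $x$, and let the interior of $C_i$ contain the $4\eta$-ball around $x$. If a leafwise path $c$ goes from $x$ to a point near $x$, then $c$ and $\tau_vc$ are covered by a common admissible sequence $\II$ from $i$ to $i$. Thus
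\begin{equation}\label{hI}
h_\II p_i(x)=p_it(c)\;,\qquad h_\II p_i\beta(v)=p_i\beta(cv)\;.
\end{equation}
Moreover, in each summand of $R$, the map $p_i\beta$ sends the links with origin $x$ homeomorphically onto a neighborhood of $p_i(x)$.

Hence a loop that fixes these links has trivial holonomy. Conversely, under the hypothesis of \eqref{i: sqa}, if $c$ is a loop with trivial holonomy, then $h_\II$ is the identity on its whole domain. So $cv=v$, and $\tau_vc$ is again a loop with trivial holonomy. By \eqref{chain} and induction on the length, $c$ fixes every chain in $\CC_x$.

For \eqref{i: af}, let $g\in K_x$ and take $c_k\in\Pi_x$ tending to $g$. By \eqref{F} and \eqref{hI}, $p_i\beta(c_kv)\to p_i\beta(v)$. So $gv=v$, and therefore $\tau_vg\in K_{\beta(v)}$. By \eqref{tau} and induction on the length, $g=1_x$.
\end{proof}

\subsection{Invariant measures}

\begin{prop}\label{p: Haar}
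There are probability measures $\mu_x$ on $\fG_x$, weakly continuous in $x$ as measures on $\fG$, such that right multiplication by any $g\in\fG$ maps $\mu_{t(g)}$ to $\mu_{s(g)}$.
\end{prop}

\begin{proof}
By a theorem of Matsumoto \cite[Theorem~1.1]{Mat}, a compact minimal equicontinuous foliated space has a non-zero transverse invariant Radon measure, unique up to scale. This applies to $\fG_x$ by Proposition~\ref{p: spaces}. Regard that measure as a measure $\nu_x$ on the transversal $\widehat T=\bigsqcup_it^{-1}(\sigma_i(T_i))$ of $\fG$.

Choose a compactly supported function $T\to[0,1]$, equal to $1$ on an open set that meets all orbits, and let $\lambda$ be its pull-back to $\widehat T$. Every point of $\widehat T$ has a neighborhood that some holonomy transformation maps into $\{\lambda=1\}$. So we can normalize $\int\lambda\,d\nu_x=1$, and then the measures $\nu_x$ are uniformly bounded on compact sets. If $x_k\to x$, any vague accumulation point of $\nu_{x_k}$ is invariant, normalized and supported in $\fG_x$. By uniqueness, it equals $\nu_x$.

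Right multiplications are foliated and preserve $t$, so they preserve the family $\nu_x$, again by uniqueness. Let $\mu_x$ be the image of $\lambda\nu_x$ in $\fG_x$.
\end{proof}

\section{Molino's description}\label{s: Molino}

The following is the analogue of Molino's second structure theorem.

\begin{prop}\label{p: second}
The leaf closures of a compact equihomogeneous foliated space $Y$ are minimal, foliated homogeneous and $G$-foliated. They are the fibers of an open map onto a compact metrizable space.
\end{prop}

\begin{proof}
By definition, $y\mapsto\ol{L_y}$ is continuous for the Hausdorff distance. It is constant on the leaves, and hence on their closures. So the leaf closures are minimal, and they are the fibers of this map. The map is open onto its image, because $\ol{L_{y_k}}\to\ol{L_y}$ implies that $y$ is a limit of points of the sets $\ol{L_{y_k}}$.

The group of foliated homeomorphisms of a leaf closure has open orbits, by equihomogeneity. So it is transitive, since leaf closures are connected. Finally, apply \cite[Theorem~B]{AB}.
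\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: Molino}]
Suppose first that $\widehat X$ exists. By compactness, given $\epsilon>0$, any two close enough points $y,y'\in\widehat X$ are related by a foliated homeomorphism $\phi:\ol{L_y}\to\ol{L_{y'}}$ that is $\epsilon$-close to the inclusion. Since $\hat\pi$ is an open map between compact spaces, uniformly close points $x,x'\in X$ have such lifts $y,y'$. If $\hat c$ is the lift at $y$ of a leafwise path $c$ from $x$, then $\hat\pi\phi\hat c$ starts at $x'$ and is close to $c$. So $X$ is equicontinuous by Lemma~\ref{l: shadow}.

Conversely, let $X$ be equicontinuous. We will construct a compact free $\fG$-space $\widehat X$ with a commuting $H$-action whose orbits are the fibers over $X$.

Choose a function $D:\fG\to[0,1]$ that vanishes exactly on the units and satisfies $D(g^{-1})=D(g)$. For $g\in\fG_x$, define $f_g:\fG_x\to\R$ by $f_g(h)=D(hg^{-1})$. On the real Hilbert space $L^2(\mu_x)$, the formula
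\[
(A_x\xi)(g)=\langle\xi,f_g\rangle
\]
defines a self-adjoint operator with Hilbert--Schmidt norm at most $1$. For $j\ge1$, let $\kappa_j(r)=\max\{r^2-1/j,0\}$. Then $\kappa_j(A_x)$ is positive semidefinite and has rank at most $j$. Define
\[
F_j(g,h)=\langle\kappa_j(A_x)f_g,f_h\rangle\qquad(x\in X,\ g,h\in\fG_x)\;.
\]
If $\kappa_j$ is replaced by a polynomial, this expression is a sum of iterated integrals of continuous functions with respect to $\mu_x$. So it is jointly continuous in $(x,g,h)$ by Proposition~\ref{p: Haar}. By uniform approximation of $\kappa_j$ on $[-1,1]$, $F_j$ is continuous too. The invariance of the measures gives $F_j(gl,hl)=F_j(g,h)$ whenever $t(l)=x$.

Let $Y_j$ be the set of maps $\Phi:\fG_x\to\R^j$, for all $x\in X$, such that
\begin{equation}\label{Gram}
\langle\Phi(g),\Phi(h)\rangle=F_j(g,h)\qquad(g,h\in\fG_x)\;.
\end{equation}
There is such a map for every $x$, because the vectors $\kappa_j(A_x)^{1/2}f_g$ span a space of dimension at most $j$. Two maps with the same inner products differ by an orthogonal transformation. So the fibers of $Y_j\to X$ are the orbits of the right action $\Phi\cdot o=o^{-1}\Phi$ of $\Or(j)$.

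By \eqref{Gram}, the maps $\Phi$ are uniformly bounded and have a common modulus of continuity. Since $s$ is open, Lemma~\ref{l: Ascoli} applies, and \eqref{Gram} passes to limits. Thus $Y_j$ is compact and metrizable. The groupoid $\fG$ acts on it by $(l\Phi)(g)=\Phi(gl)$. Both actions are continuous, and they commute.

Let $\hat\pi:\widehat X\to X$ be the fiber product of all $Y_j$ over $X$. It is a compact metrizable $\fG$-space with a commuting action of $H$, which is therefore foliated. The induced map $\widehat X/H\to X$ is a continuous bijection, and so a homeomorphism.

Let us show that $\fG$ acts freely. Take $k\in K_x\setminus\{1_x\}$ and $g\in\supp\mu_x$, so that also $gk\in\supp\mu_x$. The continuous function $\xi=f_g-f_{gk}$ does not vanish at $g$. Hence
\[
(A_x\xi)(g)-(A_x\xi)(gk)=\|\xi\|^2>0\;.
\]
Since $A_x\xi$ is continuous, it is non-zero in $L^2(\mu_x)$. Therefore, for large $j$ and every $\Phi\in Y_j$ over $x$,
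\[
|\Phi(g)-\Phi(gk)|^2=\langle\kappa_j(A_x)\xi,\xi\rangle>0\;.
\]
So $k$ fixes no point of $\widehat X$.

By Proposition~\ref{p: spaces}, $\widehat X$ is equihomogeneous, and its leaf closures are copies of the spaces $\fG_x$, on which $\hat\pi$ corresponds to $t$. The leaf through a point over $x$ is the regular covering of $L_x$ defined by the kernel of $\pi_1(L_x,x)\to K_x$. Property~\eqref{i: closures} follows from Propositions~\ref{p: second} and~\ref{p: theta}. Property~\eqref{i: K} holds with the action of $K_x$ on $\fG_x$ by right multiplication. Property~\eqref{i: hol} follows from Proposition~\ref{p: isotropy}-\eqref{i: sqa}, choosing the atlas accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: free}]
Now use complex scalars. The functions in $C(\fG)$ make the spaces $L^2(\mu_x)$ into a separable continuous field of Hilbert spaces over $X$. By the stabilization theorem \cite{DD,Kas}, the sum of such a field with the constant field $\ell^2$ is constant. So there are unitary maps $w_x:L^2(\mu_x)\oplus\ell^2\to\ell^2$ such that $w_x(\xi,e)$ is continuous in $x$ for all $\xi\in C(\fG)$ and $e\in\ell^2$.

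Every $g\in\fG$ defines a unitary map $U_g:L^2(\mu_{s(g)})\to L^2(\mu_{t(g)})$ by $(U_g\xi)(h)=\xi(hg)$. We get a homomorphism
\[
u:\fG\to\Un(\ell^2)\;,\qquad u(g)=w_{t(g)}(U_g\oplus\id)w_{s(g)}^{-1}\;.
\]
It is injective on every $K_x$, because $K_x$ acts freely on $\supp\mu_x$.

To check continuity, let $g_k\to g$ and $\xi\in C(\fG)$, and extend $U_g\xi$ to some $\xi'\in C(\fG)$. The supremum of $|U_{g_k}\xi-\xi'|$ on $\fG_{t(g_k)}$ tends to zero. Hence
\[
\lim u(g_k)w_{s(g)}(\xi,e)=\lim u(g_k)w_{s(g_k)}(\xi,e)=\lim w_{t(g_k)}(\xi',e)=u(g)w_{s(g)}(\xi,e)\;.
\]
The vectors $w_{s(g)}(\xi,e)$ are dense in $\ell^2$, so $u$ is strongly continuous.

Thus $g\,(s(g),a)=(t(g),u(g)a)$ defines a free action of $\fG$ on $X\times\Un(\ell^2)$ that commutes with right translations. Apply Proposition~\ref{p: spaces}-\eqref{i: free}.
\end{proof}

\section{Foliated homogeneity}\label{s: homogeneous}

\begin{proof}[Proof of Theorem~\ref{mt: homogeneous}]
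If $X$ is equihomogeneous, then, by compactness, it satisfies the hypothesis of Lemma~\ref{l: shadow}-\eqref{i: maps} with $X_0=X$. So it is equicontinuous and asymptotically free. Conversely, if $X$ has these two properties, construct $\fG$ with an atlas satisfying \eqref{F}. By Proposition~\ref{p: isotropy}-\eqref{i: af}, $\fG$ acts freely on $X$ itself. So $X$ is equihomogeneous by Proposition~\ref{p: spaces}.

Let $X$ be minimal. Equihomogeneity implies foliated homogeneity by Proposition~\ref{p: second}, and this implies that $X$ is $G$-foliated by \cite[Theorem~B]{AB}. Finally, suppose that $X$ is $G$-foliated. The maps $h_\II$ are isometries for a left invariant metric, and they satisfy $h_\II(u')=h_\II(u)\,u^{-1}u'$. So $X$ is equicontinuous and asymptotically free.
\end{proof}

\section{Examples and open problems}\label{s: examples}

\subsection{Holonomy of a principal description}

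Consider a principal description $\hat\pi:\widehat X\to X$ with group $H$. The map $\hat\pi$ is open, and the difference map $(y,yh)\mapsto h$ is continuous. For $y\in\hat\pi^{-1}(x)$, the equality $\gamma y=y\rho_y(\gamma)$ defines a homomorphism $\rho_y:\pi_1(L_x,x)\to H$, with $\rho_{yh}=h^{-1}\rho_yh$. Its image is relatively compact because $\ol{L_y}$ is compact.

\begin{lem}\label{l: rho}
The following properties hold:
\begin{enumerate}
\item\label{i: detects} If $\rho_y(\gamma)=1$, then $\gamma$ has trivial holonomy.
\item\label{i: uniform} Let $y_k\to y$ in $\widehat X$, and let $(M,o)$ be a pointed closed manifold. Let $f_k$ and $f$ be maps of $M$ into leaves of $X$, sending $o$ to $\hat\pi(y_k)$ and $\hat\pi(y)$, with $f_k\to f$ uniformly. Then $\rho_{y_k}f_{k*}\to\rho_yf_*$ uniformly on $\pi_1(M,o)$.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{i: detects}, the lift $\hat\gamma$ of $\gamma$ at $y$ is a loop. Given $x_k\to x$ in a local transversal, choose lifts $y_k\to y$, and take the maps $\phi_k$ given by equihomogeneity. The leafwise loops $\hat\pi\phi_k\hat\gamma$ are based at $x_k$ and converge uniformly to $\gamma$. So the holonomy of $\gamma$ fixes $x_k$ for large $k$.

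In \eqref{i: uniform}, let $\gamma$ be a loop at $o$, and let $\hat\gamma$ be the lift of $f\gamma$ at $y$. The leafwise paths $f_k\gamma$ and $\hat\pi\phi_k\hat\gamma$ have the same origin, and their distance tends to zero uniformly in $\gamma$. By Section~\ref{ss: ext}, $y_k\rho_{y_k}(f_k\gamma)$ is obtained from $\phi_k(y\rho_y(f\gamma))$ by a plaque arrow whose end points tend to $\hat\pi(y)$, uniformly in $\gamma$. The points $y\rho_y(f\gamma)$ stay in a compact set, so
\[
d\big(y_k\rho_{y_k}(f_k\gamma),\,y\rho_y(f\gamma)\big)\to0
\]
uniformly in $\gamma$. Now apply the difference map.
\end{proof}

\subsection{An example with compact leaves}\label{ss: example}

Let $S^3$ be the group of unit quaternions, and $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. Consider the space
\[
Y=S^3\times\big((S^3/Q)*S^3\big)\;,
\]
where $*$ denotes the join. It is simply connected, because so is any join of two path connected spaces. Let $\R$ act on the first factor by the Hopf flow of period one, and let $S^3$ act on the join by left translations. The orbits of $\R\times S^3$ are the leaves of a $C^\infty$ foliated structure on $Y$. Indeed, the join is the union of two invariant open sets, $S^3\times_QC(S^3)$ and $S^3\times C(S^3/Q)$, where $C$ denotes here the open cone.

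Fix a leaf $L=(\R\times S^3)/\Lambda$ with $\Lambda=\Z\times Q$. In $\Lambda\equiv\pi_1(L)$, the elements
\[
a=(1,\mathbf i)\;,\qquad b=(0,\mathbf j)\;,\qquad z=(0,-1)
\]
satisfy
\begin{equation}\label{relation}
bab^{-1}=az\;,\qquad z^2=1\;,\qquad z\ \text{is central}\;.
\end{equation}
The holonomy of $z$ is non-trivial, since it acts on $C(S^3)$ by the antipodal map.

Let $M=\R/\Z\times S^3/\{\pm1\}$, so that $\pi_1(M)=\Z\times\{\pm1\}$. For $m=1,2$, the diffeomorphism $(r,w)\mapsto(mr,we^{m\pi\mathbf ir/2})$ of $\R\times S^3$ induces a pointed finite covering $q_m:M\to L$, with
\[
q_{m*}(1,1)=a^m\;,\qquad q_{m*}(0,-1)=z\;.
\]
Define $X$ by attaching $M\times[0,1]$ to $Y$, using $q_1$ on $M\times\{0\}$ and $q_2$ on $M\times\{1\}$. The sets $M\times\{r\}$, $0<r<1$, are declared to be leaves. Along $L$, this adds to the local transversal finitely many arcs, which are permuted by $\Lambda$. So $X$ is a compact connected $C^\infty$ foliated space with compact leaves. Every leaf has a saturated neighborhood that is the suspension of an action of a finite group. Hence $X$ is equicontinuous by Lemma~\ref{l: shadow}-\eqref{i: paths}.

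\begin{prop}\label{p: example}
This $X$ has no principal description with a locally compact group.
\end{prop}

\begin{proof}
Suppose that $\hat\pi:\widehat X\to X$ is one, with group $H$. Let $X'$ be the infinite cyclic covering of $X$ formed by copies $Y_k$ of $Y$, $k\in\Z$, and cylinders attached to $Y_k$ by $q_1$ and to $Y_{k+1}$ by $q_2$. It is simply connected and locally contractible. Let $\widehat X'\to X'$ be the pull-back of $\hat\pi$.

\emph{Reduction to a Lie group.} Let $H^0$ be the identity component of $H$. By van Dantzig's theorem, there is an open subgroup $H_1\subset H$ with $H_1/H^0$ compact. We claim that $\widehat X'/H_1\to X'$ is a covering. Every point of $\widehat X'$ has an open neighborhood $O$ where any two points in the same fiber differ by an element of $H_1$. Over the image $V$ of $O$, the space $\widehat X'/H_1$ is therefore
\[
OH_1\times_{H_1}(H/H_1)\equiv\bigsqcup_hOH_1/(H_1\cap hH_1h^{-1})\;,
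\]
where $h$ runs over representatives of the double cosets. Each $H_1\cap hH_1h^{-1}$ is open, and so it has finite index in $H_1$. Thus every summand is a finite covering of $V$. All of them are trivial over a contractible open subset of $V$, which proves the claim.

This covering has a section. Its inverse image is an open and closed $H_1$-invariant set $P\subset\widehat X'$ with $P/H_1\equiv X'$. Since leaves are connected, $\rho_y$ takes values in $H_1$ for $y\in P$.

Choose $y_0\in P$ over the base point of $L\subset Y_0$. We have $\rho_{y_0}(z)\ne1$ by Lemma~\ref{l: rho}-\eqref{i: detects}. By the Gleason--Yamabe theorem \cite[Section~4.6]{MZ}, $H_1$ has a Lie quotient $H_2$, with finitely many components, where this element is still non-trivial. From now on, regard $\rho_y$ as a homomorphism to $H_2$, for all $y\in P$.

\emph{Characters.} Let $K$ be a maximal compact subgroup of $H_2$, embedded in some $\Un(\nu)$. Every compact subgroup of $H_2$ is conjugate into $K$, and two elements of $K$ that are conjugate in $H_2$ are conjugate in $K$. Both facts follow from \cite[Chapter~XV, Theorem~3.1]{Hoch}. So every $\rho_y$ determines a unitary representation of dimension $\nu$, whose character depends only on the image of $y$ in $X'$. Let $\varrho_k$ be the representation of $\Lambda$ obtained at the base point of $L\subset Y_k$.

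Along the cylinder between $Y_k$ and $Y_{k+1}$, we get characters $\chi_r$ of $\pi_1(M)$, for $r\in[0,1]$. Let $r_l\to r$, and choose converging lifts to $P$ of the corresponding base points. By Lemma~\ref{l: rho}-\eqref{i: uniform}, the associated homomorphisms $\pi_1(M)\to H_2$ converge uniformly. After a fixed conjugation, the limit takes values in $K$. By a theorem of Montgomery and Zippin \cite[Section~5.3]{MZ}, the compact subgroups contained in small neighborhoods of $K$ can be conjugated into $K$ by elements close to the identity. Hence $\chi_{r_l}\to\chi_r$ uniformly.

The multiplicity of a one-dimensional character $\psi$ in $\chi_r$ is the invariant mean of $\chi_r\bar\psi$ on the abelian group $\pi_1(M)$. So different characters are at uniform distance at least $1$. It follows that $\chi_r$ is independent of $r$, and therefore
\begin{equation}\label{equiv}
\varrho_k\,q_{1*}\cong\varrho_{k+1}\,q_{2*}\;.
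\end{equation}

\emph{Counting eigenvalues.} Let $S_k$ be the set of eigenvalues of $\varrho_k(a)$ on the $(-1)$-eigenspace of $\varrho_k(z)$. Since $\varrho_0(z)\ne1$, the set $S_0$ is not empty. We have $S_k=-S_k$ by \eqref{relation}, and $S_k=\{\lambda^2\mid\lambda\in S_{k+1}\}$ by \eqref{equiv}. So $|S_{k+1}|=2|S_k|$ for all $k$. This contradicts $|S_k|\le\nu$.
\end{proof}

\subsection{A strongly quasi-analytic example}

\begin{proof}[Proof of Theorem~\ref{mt: example}]
Let $X$ be the space of Section~\ref{ss: example}, and let $\hat\pi:\widehat X\to X$ be the compact free $\fG$-space constructed in the proof of Theorem~\ref{mt: Molino}. The mapping cylinder $Z$ of $\hat\pi$ is a compact connected $\fG$-space. It is an extension of $X$, and so it is $C^\infty$. The action is free on the dense subset $\widehat X\times[0,1)$. By Proposition~\ref{p: spaces}-\eqref{i: dense}, $Z$ is equicontinuous, and its holonomy pseudogroup and its closure are strongly quasi-analytic.

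Moreover, $X$ is a closed saturated subspace of $Z$. So any principal description of $Z$ restricts to a principal description of $X$ with the same group. By Proposition~\ref{p: example}, that group cannot be locally compact.
\end{proof}

\subsection{Open problems}

\subsubsection{Foliations of closed manifolds}

The spaces of this section are not manifolds. Does every equicontinuous $C^0$ foliation of a closed manifold have a principal description with a compact group? Our arguments do not decide this.

\subsubsection{Dependence on the choices}

The groupoid $\fG$ is defined using the neighborhood $N$, and we make no claim of uniqueness in Theorem~\ref{mt: Molino}. Molino spaces already fail to be unique for some matchbox manifolds \cite{DHL}. For which $X$ does $\fG$ become independent of $N$ when $N$ is small?

\end{document}
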